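# A short proof of the Deninger–Werner theorem on p-adic parallel transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vector bundle with numerically flat reduction on a proper $p$-adic variety has a canonical parallel transport along étale paths. The proof uses only classical algebraic geometry. Its main point is that the Jacobian of a curve over an algebraically closed field is a divisible group.

## 1. Introduction

Let $\mathfrak o$ be the ring of integers of $\mathbb C_p$, with maximal ideal $\mathfrak m$ and residue field $k=\overline{\mathbb F}_p$. The generic fibres of proper $\mathfrak o$-schemes $\mathcal X,\mathcal Y$ are written $X,Y$, and we identify $X(\mathbb C_p)$ with $\mathcal X(\mathfrak o)$. Vector bundles have constant rank.

A bundle on a proper $k$-scheme is *numerically flat* if its pullback to every smooth connected projective curve is semistable of degree $0$. Equivalently, it and its dual are nef. A bundle $E$ on a proper $\mathbb C_p$-scheme $X$ has *numerically flat reduction* if $(X,E)$ is the generic fibre of a pair $(\mathcal X,\mathcal E)$, where $\mathcal X$ is proper over $\mathfrak o$ and $\mathcal E$ is a vector bundle with $\mathcal E_k$ numerically flat.

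The étale fundamental groupoid $\Pi_1(X)$ has object set $X(\mathbb C_p)$. Its morphisms, called *paths*, are the isomorphisms between fibre functors on finite étale covers, with their profinite topology.

**Theorem.** *Let $X$ be a proper $\mathbb C_p$-scheme and $E$ a vector bundle on $X$ with numerically flat reduction. To each path $\gamma:x\to x'$ is attached a canonical isomorphism $\rho_E(\gamma):E_x\to E_{x'}$, independent of the model, with the following properties.*

1. *It is compatible with composition of paths and continuous in $\gamma$. In particular it gives continuous representations $\pi_1(X,x)\to \mathrm{GL}(E_x)$.*
2. *It commutes with all homomorphisms between such bundles, and $E\mapsto\rho_E$ is an exact $\mathbb C_p$-linear functor.*
3. *Direct sums, tensor products, duals, internal homs and exterior powers preserve numerically flat reduction and commute with $\rho$.*
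4. *For a morphism $f:X'\to X$ of proper $\mathbb C_p$-schemes, $f^*E$ has numerically flat reduction and $\rho_{f^*E}=\rho_E\circ f_*$.*
5. *For $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, the conjugate ${}^\sigma E$ has numerically flat reduction and $\rho_{{}^\sigma E}(\sigma_*\gamma)=\rho_E(\gamma)\otimes_\sigma\mathbb C_p$.*

For $X$ coming from a smooth complete variety over $\overline{\mathbb Q}_p$, this is the main theorem of Deninger and Werner [DW], since base change to $\mathbb C_p$ does not change $\Pi_1$ [SGA1, X.1.8]. We check at the end that our $\rho_E$ is theirs.

### Previous proofs

The original proof [DW] has three substantial parts.

* The special fibre is treated with Langer's boundedness theorem for semistable sheaves [L1, L2], singular Riemann–Roch and Quot schemes. The later treatment in [FL] also rests on Langer's theorem.
* Trivializations are lifted modulo $p^n$ by a refinement of Bhatt's $p$-divisibility theorem [B1]. This uses de Jong's alterations as refined by Bhatt and Snowden, moduli of stable curves and semiabelian schemes.
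* The transport is assembled using equivariant resolution of singularities, Epp's theorem and a van Kampen theorem proved over $\mathbb C$.

The simplest later proof I know is Würthen's [W]. It keeps the first part. It replaces the other two by Scholze's pro-étale site and primitive comparison theorem [Sc], which rest on perfectoid spaces and almost purity. Mann and Werner [MW] extend this approach using diamonds. These papers also treat rigid analytic spaces and full faithfulness, which are not part of the theorem above and are not addressed here.

### What is new

The contribution is the proof, which uses none of the results just listed.

* **Finiteness in characteristic $p$ (§2)** is deduced directly from Serre vanishing and the Cartier operator.
* **The lifting obstructions (§3)** vanish on the Riemann–Zariski space of an algebraically closed field. This statement is a form of Bhatt's theorem [B1]; see [B2] for much stronger results. We prove it using only the Jacobian of a smooth curve over a field, and never need a model of the Jacobian.
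* **The transport (§§4–5)** is obtained by descending a finite cocycle along an arbitrary proper cover. Frobenius is never lifted, and the singularities and ramification of the cover play no role.

Several ideas are borrowed. Reducing to curves and dividing by $p$ in the Jacobian is Bhatt's strategy, and our version of it resembles Suslin's rigidity argument [Su]. Combining the Cartier operator with Castelnuovo–Mumford regularity goes back to Keeler [K]. The Frobenius pigeonhole argument is that of [LS] and [DW]. Formula (2) below is from [DW], and arbitrary proper covers are used in [MW]. Splitting proper covers over valuation rings is familiar from the $h$-topology [GL].

### Standard facts used

Besides textbook material, recalled where it is needed, we use two theorems of Grothendieck on finite étale covers.

**(E1) Descent** [SGA1, IX.4.12]. Finite étale covers descend effectively along proper surjective morphisms of noetherian schemes. We use the following case. Let $T\to S$ be such a morphism, $\Gamma$ a finite group, and $c:T\times_ST\to\Gamma$ a locally constant function with $c(u,u')c(u',u'')=c(u,u'')$. Then there are a right $\Gamma$-torsor $S'\to S$ and an $S$-morphism $s:T\to S'$ with $s(u')=s(u)c(u,u')$.

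**(E2) Lifting** [SGA1, X.2.1], [St, Tag 0A48]. If $\mathcal X$ is proper over a henselian local ring, every finite étale cover of its closed fibre extends to a finite étale cover of $\mathcal X$.

## 2. The special fibre

**Lemma 1.** *Let $S$ be a normal, geometrically integral projective variety over $\mathbb F_q$. Up to isomorphism, only finitely many bundles $E$ of rank $r$ on $S$ are numerically flat over $k$.*

*Proof.* Let $d=\dim S$ and fix a very ample $\mathcal O(1)$. Let $j:U\to S$ be the smooth locus and $\omega=j_*\omega_U$ the canonical sheaf. Let $\Phi$ be the $q$-power Frobenius. Given $E$, put $D=\det E$ and $Q=q^e$, with $e$ to be chosen.

On the smooth variety $M=\operatorname{Spec}_U\operatorname{Sym}E$, the iterated Cartier operator $\Phi^e_*\omega_M\to\omega_M$ is surjective. In local coordinates it sends $z^\alpha\,dz/z$ to $z^{\alpha/Q}\,dz/z$ if $Q$ divides the multi-index $\alpha$, and to $0$ otherwise [BK, §1.3]. The direct image of $\omega_M$ on $U$ is
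$$\bigoplus_{a\ge r}\omega_U\otimes D\otimes\operatorname{Sym}^{a-r}E .$$
Take for $z$ local coordinates on $U$ together with a basis of $E$. The formula shows that the summand of index $Qa$ maps onto that of index $a$. Put $a=r+1$, twist by $D^{-1}$ and apply $j_*$. We obtain a map
$$\mathcal H:=\Phi^e_*\bigl(\omega\otimes D^{1-Q}\otimes\operatorname{Sym}^{Q(r+1)-r}E\bigr)\longrightarrow\omega\otimes E$$
that is surjective over $U$.

On $\pi:\mathbb P(E)\to S$, the tautological quotient line bundle $\xi$ is nef and $\pi$-ample. Also $D$ is numerically trivial. Since nef plus ample is ample, $A_b=\xi^{r+1}\otimes\pi^*(D^{-1}(b))$ is ample for every $b\ge1$. For large $e$, Serre vanishing gives
$$H^i(S,\mathcal H(b))=H^i\bigl(\mathbb P(E),\,\pi^*(\omega\otimes D)\otimes\xi^{-r}\otimes A_b^{Q}\bigr)=0\qquad(i>0,\ 1\le b\le d).$$
Thus $H^i(\mathcal H(d+1-i))=0$ for all $i>0$, and $\mathcal H(d+1)$ is globally generated by Castelnuovo–Mumford regularity. Fix $m$ such that $\omega^\vee(m-d-1)$ is globally generated. Then $H^0(S,E(m))$ generates $E(m)$ over $U$, and **$m$ does not depend on $E$**.

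The same holds for $E^\vee$. Choosing $r$ sections of $E^\vee(m)$ that are generically a basis gives an injection $E\to\mathcal O(m)^r$. Hence $h^0(E(m))\le N:=r\,h^0(\mathcal O(2m))$, and there are maps
$$\mathcal O(-m)^N\longrightarrow E\hookrightarrow\mathcal O(m)^r$$
with the first surjective over $U$. The composite is an $r\times N$ matrix with entries in the finite set $H^0(S,\mathcal O(2m))$. It determines $E|_U$ as its image. By normality it determines $E=j_*(E|_U)$. ∎

**Proposition 2.** *A vector bundle $E$ on a proper $k$-scheme $S$ is numerically flat if and only if it becomes trivial on some proper surjective $T\to S$.*

*Proof.* Suppose $T$ exists. Every smooth projective curve mapping to $S$ has a finite cover that lifts to $T$. Semistability and degree $0$ descend along finite covers of curves, so $E$ is numerically flat.

Conversely, by Chow's lemma and normalization of the irreducible components, we may assume that $S$ is a normal projective variety. Descend $(S,E)$ to a finite field $\mathbb F_q$. All $\Phi^{a*}E$ are numerically flat. By Lemma 1, some $G=\Phi^{a*}E$ admits an isomorphism $\theta:\Phi^{b*}G\to G$ with $b>0$.

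Let $T\to S$ be the scheme of bases $\beta$ of $G$ with $\theta(\Phi^{b*}\beta)=\beta$. Locally on $S$ it is a pullback of the Lang map $g\mapsto g\,(g^{(q^b)})^{-1}$ of $\mathrm{GL}_r$, which is finite étale and surjective by Lang's theorem. The composite $T\to S\xrightarrow{\Phi^a}S$ trivializes $E$. ∎

## 3. A vanishing theorem

Let $V$ be a valuation ring whose fraction field $L$ is algebraically closed of characteristic $0$, and let $F\supset L$ be a field. The *Riemann–Zariski space* $Z=Z(F/V)$ is the set of valuation rings $W$ of $F$ containing $V$. Its topology is generated by the sets $\{W:h\in W\}$ for $h\in F$. Its structure sheaf $\mathcal O$ is the subsheaf of the constant sheaf $F$ with stalk $W$ at $W$.

For a finite set $\Sigma\subset F$, let $\mathcal Y_\Sigma$ be the reduced closure of the $F$-point $(h)_{h\in\Sigma}$ in $(\mathbb P^1_V)^\Sigma$. It is an integral projective $V$-scheme. We use three standard facts.

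**(Z1)** $Z=\varprojlim_\Sigma\mathcal Y_\Sigma$ as a locally ringed space, and the projections are surjective [ZS, VI §17]. In particular $Z$ is a spectral space. Note that if $h\in\Sigma\cap W$, then $h$ is regular at the image of $W$ in $\mathcal Y_\Sigma$.

**(Z2)** An $F$-point $u$ of a proper $V$-scheme $\mathcal X$ extends uniquely to a morphism $u:Z\to\mathcal X$, and this factors through some $\mathcal Y_\Sigma$. Indeed, cover $\mathcal X$ by finitely many affine charts, and let $\Sigma$ contain the coordinates of $u$ in each chart containing $u$. By the valuative criterion, each $W$ contains all the coordinates from some chart. This gives local extensions on $\mathcal Y_\Sigma$, which glue by separatedness.

**(Z3)** On a cofiltered limit of spectral spaces along spectral maps, the cohomology of a colimit of compatible sheaves is the colimit of their cohomologies [St, Tag 0A37]. For example, $H^i(Z,\mathcal O)=\varinjlim H^i(\mathcal Y_\Sigma,\mathcal O)$.

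**Proposition 3.** *Suppose that $F$ is algebraically closed and of finite transcendence degree over $L$. If $t\in V$ divides a power of $p$, then*
$$H^0(Z,\mathcal O/t)=V/t,\qquad H^i(Z,\mathcal O/t)=0\quad(i>0).$$

*Proof.* **Step 1: reduction to transcendence degree one.** If $F=L$, then $Z=\operatorname{Spec}V$ and the claim is clear. Otherwise choose an algebraically closed intermediate field $L'$ with $\operatorname{trdeg}(F/L')=1$, and let $f:Z\to Z(L'/V)$ be restriction.

The intersection of the preimages of the quasi-compact open neighbourhoods of a point $V'$ is $Z(F/V')$. By (Z3), the stalk of $R^if_*(\mathcal O/t)$ at $V'$ is $H^i(Z(F/V'),\mathcal O/t)$. So the case of transcendence degree one gives $Rf_*(\mathcal O/t)=\mathcal O/t$, and the general case follows by induction.

Assume from now on that $\operatorname{trdeg}(F/L)=1$. The ring $H^0(Z,\mathcal O)$ is the integral closure of $V$ in $F$, which is $V$. Put $H=H^1(Z,\mathcal O)$. We show that $H^i(Z,\mathcal O)=0$ for $i\ge2$, that $H$ is torsion-free over $V$, and that $H=pH$. Then $t$ is bijective on $H$, and the sequence $0\to\mathcal O\xrightarrow{t}\mathcal O\to\mathcal O/t\to0$ finishes the proof.

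**Step 2: vanishing in degrees $\ge2$.** Let $\mathcal C=\mathcal Y_\Sigma$ with $\Sigma\not\subset L$, so that $\mathcal C_L$ is a curve. Any two elements of $\Sigma$ satisfy a polynomial relation over $V$ in which some coefficient is a unit. Hence the closed fibre of $\mathcal C$ has dimension at most $1$.

The residue field of $V$ is infinite. So, in a projective embedding, there are two linear forms with no common zero on the closed fibre, and therefore none on $\mathcal C$. Their ratio $x:\mathcal C\to\mathbb P^1_V$ is affine and proper, hence finite. Thus $\mathcal C$ is the union of two affine opens $\mathcal C_0$ and $\mathcal C_1$, finite over $V[x]$ and $V[1/x]$ respectively. So $H^i(\mathcal C,\mathcal O)=0$ for $i\ge2$, and (Z3) gives the same for $Z$.

**Step 3: $H$ is torsion-free.** Write the valuation of $V$ multiplicatively; it may have any rank. Give $L(x)$ the Gauss valuation $|\sum c_ix^i|=\max|c_i|$, and let $w$ run over its extensions to $F$. If $h\in F$ has minimal polynomial $T^n+a_1T^{n-1}+\dots+a_n$ over $L(x)$, put
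$$\|h\|:=\max_w|h|_w=\max_i|a_i|^{1/i}\in|L| .$$
If $h$ is integral over $L[x]$, then all $a_i$ lie in $L[x]$. For such $h$ we therefore have
$$\|h\|\le1\iff h\text{ is integral over }V[x].\tag{1}$$
The same holds with $1/x$ in place of $x$.

A torsion element of $H$ comes from a torsion class on some $\mathcal C$ as in Step 2. Represent it by a Čech cocycle $g\in\mathcal O(\mathcal C_0\cap\mathcal C_1)$. Then $\|g\|\le1$, and
$$g=g_0-g_1\quad\text{with}\quad g_i\in\mathcal O(\mathcal C_i)\otimes_VL .$$
Choose $P\in\mathcal C_0(V)$ above $x=0$. Subtracting the same constant from $g_0$ and $g_1$, we may assume that $g_0(P)=0$.

If $\|g_0\|\le1$, then also $\|g_1\|\le1$. By (1), each $g_i$ is a section of $\mathcal O$ on the preimage of $\mathcal C_i$ in $Z$. So our element of $H$ is zero.

Suppose instead that $\|g_0\|=|\lambda|>1$, with $\lambda\in L$. Then both $h_i=g_i/\lambda$ have norm $1$. Let $\mathcal C'=\mathcal Y_{\Sigma\cup\{h_0,h_1\}}$. By (1) and (Z1), $h_i$ is regular on the preimage $\mathcal C_i'$ of $\mathcal C_i$. Since $h_0-h_1=g/\lambda$ and $|1/\lambda|<1$, the $h_i$ glue to a regular function $\bar h$ on the closed fibre of $\mathcal C'$.

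This fibre is connected by Zariski's connectedness theorem [St, Tag 0AY8]. The theorem applies because $\mathcal C'$ is integral, proper and dominant over the normal domain $V$, and $H^0(\mathcal C'_L,\mathcal O)=L$. So $\bar h$ has the same value at every point. That value is $0$, because $P$ lifts to a $V$-point of $\mathcal C'_0$ on which $h_0$ vanishes. Every $w$ has its centre on the closed fibre of $\mathcal C_0'$, so $|h_0|_w<1$ for all $w$. This contradicts $\|h_0\|=1$.

**Step 4: $H$ is divisible.** By Step 3 and (Z3),
$$H\subset H\otimes_VL=H^1(Z(F/L),\mathcal O).$$
Write a given element of $H$ as $\eta^*a$, where $a\in H^1(\mathcal C,\mathcal O)$ and $\eta$ is the tautological $F$-point of some $\mathcal C$ as in Step 2. Let $\nu:C\to\mathcal C_L$ be the normalization, and let $\iota:C\to J$ be an Abel–Jacobi map to its Jacobian. We use the following classical facts [M]:

* $\iota^*:H^1(J,\mathcal O)\to H^1(C,\mathcal O)$ is an isomorphism;
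* the addition $\mu$ of $J$ satisfies $\mu^*=\mathrm{pr}_1^*+\mathrm{pr}_2^*$ on $H^1(J,\mathcal O)$, by the Künneth formula;
* since $F$ is algebraically closed, the group $J(F)$ is divisible and is generated by $\iota(C(F))$.

Choose $b\in H^1(J,\mathcal O)$ with $\iota^*b=\nu^*a_L$. Using (Z2) over $L$, define
$$\psi:J(F)\longrightarrow H\otimes_VL,\qquad u\longmapsto u^*b .$$
By the second fact, $\psi$ is a group homomorphism. For $u\in C(F)$ we have $\psi(\iota u)=(\nu u)^*a$. This lies in $H$, because $\nu u$ extends to a morphism $Z(F/V)\to\mathcal C$ by (Z2). By the third fact, the image of $\psi$ is therefore a divisible subgroup of $H$. It contains $\eta^*a$, since $\eta$ lifts to $C(F)$. Hence $\eta^*a\in pH$. ∎

**Corollary 4.** *Let $\mathcal Y$ be a proper $\mathfrak o$-scheme and $h\in H^0(\mathcal Y,\mathcal O/p^n)$. Then $h(y)\in\mathfrak o/p^n$, for $y\in Y(\mathbb C_p)$, depends only on the connected component of $Y$ containing $y$.*

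*Proof.* It suffices to prove constancy on each reduced irreducible component $Y_1$ of $Y$. Let $F$ be an algebraic closure of its function field. By Proposition 3, the pullback of $h$ to $Z(F/\mathfrak o)$ is a constant $c\in\mathfrak o/p^n$.

Given $y\in Y_1(\mathbb C_p)$, extend the evaluation map $\mathcal O_{Y_1,y}\to\mathbb C_p$ to a place $\varphi:F\to\mathbb C_p\cup\{\infty\}$. Then $W=\varphi^{-1}(\mathfrak o)$ is a point of $Z(F/\mathfrak o)$. The $\mathfrak o$-point $y$ is the composite $\operatorname{Spec}\mathfrak o\to\operatorname{Spec}W\to\mathcal Y$, so $h(y)=c$. ∎

## 4. Trivialization modulo $p^n$

Let $\mathcal X$ be a proper $\mathfrak o$-scheme, and $\mathcal E$ a bundle of rank $r$ on it with $\mathcal E_k$ numerically flat. A *frame of level $n$* is a proper morphism $\pi:\mathcal Y\to\mathcal X$ together with an isomorphism
$$\tau:(\mathcal O_{\mathcal Y}/p^n)^r\xrightarrow{\ \sim\ }\pi^*\mathcal E/p^n .$$
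It is a *covering frame* if $Y\to X$ is surjective.

**Proposition 5.** *Covering frames of every level exist.*

*Proof.* **Step 1: a finite étale cover.** Put $S=\mathcal X_k$. By Proposition 2, $\mathcal E_k$ has a trivialization $\beta$ on some proper surjective $T\to S$. The transition matrix $c(u,u')=\beta(u)^{-1}\beta(u')$ is locally constant on $(T\times_ST)_{\rm red}$, because this scheme is proper over $k$. Its finitely many values lie in a finite group $\Gamma=\mathrm{GL}_r(\mathbb F_q)$.

Let $S'\to S$ and $s:T\to S'$ be given by (E1). By (E2), $S'$ is the closed fibre of a finite étale cover $\mathcal X'\to\mathcal X$. This cover is surjective, since its image is open and contains $S$. So it suffices to treat $\mathcal X'$.

On the cover $T\times\Gamma\to S'$, $(u,g)\mapsto s(u)g$, use the trivialization $\beta(u)g$. If $s(u)g=s(u')g'$, then $g=c(u,u')g'$, and so $\beta(u)g=\beta(u')g'$. After these replacements we may assume that
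$$c=1\quad\text{on }(T\times_ST)_{\rm red}.$$

**Step 2: a basis modulo $\mathfrak m$.** Let $F$ be an algebraic closure of the residue field at a generic point of $X$. Put $Z=Z(F/\mathfrak o)$, and let $\mathcal F$ be the pullback of $\mathcal E$ along $Z\to\mathcal X$. The sheaf $\overline{\mathcal O}=\mathcal O/\mathfrak m\mathcal O$ is supported on the closed set $Z_0=\{W:1/p\notin W\}$. We have a morphism of locally ringed spaces $(Z_0,\overline{\mathcal O})\to S$.

For $W\in Z_0$, the ideal $\mathfrak mW=\sqrt{pW}$ is prime, so the stalk $W/\mathfrak mW$ is a valuation ring. Its fraction field is the residue field of a valuation ring of $F$, and is therefore algebraically closed. By surjectivity and the valuative criterion, $\operatorname{Spec}(W/\mathfrak mW)\to S$ lifts to $T$. Since $T\to S$ is of finite presentation, the lift extends to a neighbourhood of $W$ in $(Z_0,\overline{\mathcal O})$.

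Pulling back $\beta$ along these local lifts gives local bases of $\mathcal F/\mathfrak m\mathcal F$. Their transition matrices are pullbacks of $c$, so they equal $1$ because $\overline{\mathcal O}$ is reduced. Hence $\mathcal F/\mathfrak m\mathcal F$ has a global basis.

**Step 3: lifting the basis.** By Nakayama's lemma, any lift of this basis to $\mathcal F/t$, for $0\ne t\in\mathfrak m$, is again a basis. Since $\mathcal F/\mathfrak m\mathcal F=\varinjlim_t\mathcal F/t$, such a lift exists for some $t$ by (Z3). Thus $\mathcal F/t\cong(\mathcal O/t)^r$, and Proposition 3 gives $H^1(Z,\mathcal F/t)=0$. The exact sequences
$$0\longrightarrow\mathcal F/t\xrightarrow{\ t^a\ }\mathcal F/t^{a+1}\longrightarrow\mathcal F/t^a\longrightarrow0$$
now lift the basis modulo every power of $t$. In particular $\mathcal F/p^n$ has a basis.

By (Z2) and (Z3), its $r$ elements come from sections of the pullback of $\mathcal E/p^n$ to some $\mathcal Y_\Sigma\to\mathcal X$. These sections form a basis there, because $Z\to\mathcal Y_\Sigma$ is a surjective morphism of locally ringed spaces. The image of $\mathcal Y_\Sigma\to\mathcal X$ is closed and contains the chosen generic point. Taking the disjoint union over the generic points of $X$ gives a covering frame. ∎

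## 5. Parallel transport

**Lemma 6.** *Let $\pi:Y\to X$ be a surjective morphism of proper $\mathbb C_p$-schemes. The composites of paths $\pi_*\delta$, with $\delta$ a path in $Y$, are dense in every path space of $X$.*

*Proof.* We may assume that $X$ is connected. Let $X'\to X$ be a connected finite Galois cover, and let $z\in X'(\mathbb C_p)$. The action on $X'$ of a path starting at the image of $z$ is determined by its effect on $z$. So it suffices to show that the set $A$ of points reached from $z$ by such composites is all of $X'(\mathbb C_p)$.

The preimage of $A$ in $Y\times_XX'$ is stable under all paths of $Y$. It therefore consists of the points of a union of connected components. The projection $Y\times_XX'\to X'$ is closed and surjective, so both $A$ and its complement are Zariski closed. Since $X'$ is connected, $A=X'(\mathbb C_p)$. ∎

Keep $(\mathcal X,\mathcal E)$ as in §4. For each $y\in Y(\mathbb C_p)$, a frame of level $n$ gives a basis $\tau(y):(\mathfrak o/p^n)^r\to\mathcal E_{\pi(y)}/p^n$.

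**Proposition 7.** *There is a unique continuous functor $\rho_{\mathcal E,n}$ from $\Pi_1(X)$ to finite free $\mathfrak o/p^n$-modules, given on objects by $x\mapsto\mathcal E_x/p^n$, such that*
$$\rho_{\mathcal E,n}(\pi_*\delta)=\tau(y')\,\tau(y)^{-1}\tag{2}$$
*for every frame $(\pi,\tau)$ of level $n$ and every path $\delta:y\to y'$ in $Y$. It is already determined by (2) for a single covering frame.*

*Proof.* Both uniqueness assertions follow from Proposition 5 and Lemma 6.

For existence, fix a covering frame. By Corollary 4 applied to $\mathcal Y\times_{\mathcal X}\mathcal Y$, the cocycle $c(y,y')=\tau(y)^{-1}\tau(y')$ is locally constant on $Y\times_XY$. The ring $\mathfrak o/p^n=\overline{\mathbb Z}_p/p^n$ is a filtered union of finite rings. So the finitely many values of $c$ lie in a finite subgroup $\Gamma\subset\mathrm{GL}_r(\mathfrak o/p^n)$.

Let $X'\to X$ and $s:Y\to X'$ be given by (E1). The rule
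$$\theta(s(y)g)=\tau(y)g\qquad(g\in\Gamma)$$
is well defined, because $s$ and $\tau$ have the same cocycle. It assigns a basis of $\mathcal E_x/p^n$ to each point of $X'$ above $x$, and it is $\Gamma$-equivariant. For a path $\gamma:x\to x'$, choose a point $z$ of $X'$ above $x$ and put
$$\rho_{\mathcal E,n}(\gamma)=\theta(\gamma z)\,\theta(z)^{-1}.$$
This is independent of $z$, since paths commute with $\Gamma$. It respects composition. It is locally constant in $\gamma$, since it depends only on the action of $\gamma$ on the finite cover $X'$. It satisfies (2) for the chosen frame, because $(\pi_*\delta)s(y)=s(y')$.

Now let $(\pi':\mathcal Y'\to\mathcal X,\tau')$ be any frame of level $n$. By Corollary 4, $\tau^{-1}\tau'$ is constant on the connected components of $Y\times_XY'$. So (2) holds for $\tau'$ and all paths in $Y'$ that come from $Y\times_XY'$. Both sides of (2) are continuous functors on $\Pi_1(Y')$. Lemma 6, applied to the surjection $Y\times_XY'\to Y'$, shows that they agree on all paths. ∎

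### Proof of the Theorem

**On a fixed model.** A frame of level $n+1$ reduces to one of level $n$. By uniqueness, $\rho_{\mathcal E,n+1}$ reduces to $\rho_{\mathcal E,n}$. The limit is a continuous functor $\rho_{\mathcal E}$ with $x\mapsto\mathcal E_x$. It has the following properties.

(a) *Tensor operations.* The operations in assertion 3 preserve numerical flatness on $\mathcal X_k$, by Proposition 2. By taking fibre products, finitely many bundles have covering frames on a common $\mathcal Y$. These induce a covering frame of the direct sum, tensor product, dual, internal hom or exterior power. The same operation applied to the transports satisfies (2) for this frame. By uniqueness, it is the transport of the new bundle.

(b) *Homomorphisms.* Let $\phi:\mathcal E\to\mathcal E'$ be a homomorphism of bundles with numerically flat special fibres. Choose covering frames $\tau,\tau'$ on a common $\mathcal Y$. By Corollary 4, the matrix $\tau'^{-1}\phi\,\tau$ is constant on the connected components of $Y$. So $\phi$ commutes with transport along the paths $\pi_*\delta$, and by Lemma 6 along all paths.

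(c) *Pullback.* Let $f:\mathcal X'\to\mathcal X$ be a morphism of proper $\mathfrak o$-schemes. Every frame of $f^*\mathcal E$ is a frame of $\mathcal E$. So $\rho_{\mathcal E,n}\circ f_*$ satisfies (2) for $f^*\mathcal E$, and $\rho_{f^*\mathcal E}=\rho_{\mathcal E}\circ f_*$.

(d) *Conjugation.* Base change by $\sigma:\mathfrak o\to\mathfrak o$ preserves numerical flatness, frames and equation (2). By uniqueness, it carries $\rho_{\mathcal E}$ to $\rho_{{}^\sigma\mathcal E}$.

**On the generic fibre.** Define $\rho_E=\rho_{\mathcal E}[1/p]$. Consider two pairs $(\mathcal X_i,\mathcal E_i)$ as in §4, a morphism $f:X_1\to X_2$, and a homomorphism $\phi:E_1\to f^*E_2$.

The schematic closure of the graph of $f$ in $\mathcal X_1\times_{\mathfrak o}\mathcal X_2$ is a proper model of $X_1$ mapping to both $\mathcal X_i$. On it, some multiple $p^a\phi$ extends to a homomorphism between the pullbacks of the $\mathcal E_i$. By (b) and (c), after inverting $p$ we have
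$$\phi_{x'}\circ\rho_{\mathcal E_1}(\gamma)=\rho_{\mathcal E_2}(f_*\gamma)\circ\phi_x\qquad\text{for every path }\gamma:x\to x'\text{ in }X_1.\tag{3}$$

Taking $f$ and $\phi$ to be identities shows that $\rho_E$ is independent of the model. Assertion 1 holds by construction. Taking $f=\mathrm{id}$ in (3) gives assertion 2, since exactness is checked on fibres. The graph construction also places finitely many bundles on a common model, so (a) gives assertion 3.

For assertion 4, Nagata's compactification theorem [St, Tag 0F41] factors $X'\to\mathcal X$ as an open immersion followed by a proper morphism. The schematic closure of $X'$ in this compactification is a proper model of $X'$ mapping to $\mathcal X$, and (c) applies. Assertion 5 is (d). ∎

### Comparison with Deninger and Werner

The models in [DW] are flat, proper and finitely presented over $\overline{\mathbb Z}_p$. For varieties and morphisms over $\overline{\mathbb Q}_p$, both schematic closures above can be formed over $\overline{\mathbb Z}_p$. They are flat and of finite type over a valuation ring, hence finitely presented [St, Tag 053E]. So the stability statements in assertions 3–5 also hold for their class of models.

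Their transport modulo $p^n$ is characterized by its restrictions to open sets $U\subset X$ over which a trivializing cover $\pi$ is finite étale [DW, Construction 4.4 and Definition 8.1]. For a path $\gamma$ in $U$ and a point $y$ above its origin, it is $\tau(\gamma y)\tau(y)^{-1}$. Such a $\gamma$ lifts to a path $\delta:y\to\gamma y$ in $\pi^{-1}(U)$, so this is an instance of (2). The two constructions therefore coincide.

## References

* [B1] B. Bhatt, *$p$-divisibility for coherent cohomology*, Forum Math. Sigma 3 (2015); arXiv:1204.5831.
* [B2] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.
* [BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.
* [DW] C. Deninger, A. Werner, *Parallel transport for vector bundles on $p$-adic varieties*, J. Algebraic Geom. 29 (2020), 1–52. Numbering follows the 2017 preprint arXiv:1707.05121.
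* [FL] M. Fulger, A. Langer, *Positivity vs. slope semistability for bundles with vanishing discriminant*, arXiv:2112.14929.
* [GL] T. Goodwillie, S. Lichtenbaum, *A cohomological bound for the $h$-topology*, Amer. J. Math. 123 (2001).
* [K] D. Keeler, *Fujita's conjecture and Frobenius amplitude*, Amer. J. Math. 130 (2008).
* [L1] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004), 251–276.
* [L2] A. Langer, *On the S-fundamental group scheme. II*, J. Inst. Math. Jussieu 11 (2012), 835–854.
* [LS] H. Lange, U. Stuhler, *Vektorbündel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe*, Math. Z. 156 (1977), 73–83.
* [M] J. S. Milne, *Abelian varieties* and *Jacobian varieties*, in *Arithmetic Geometry*, Springer, 1986.
* [MW] L. Mann, A. Werner, *Local systems on diamonds and $p$-adic vector bundles*, arXiv:2005.06855.
* [Sc] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013).
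* [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
* [St] The Stacks Project.
* [Su] A. Suslin, *On the $K$-theory of algebraically closed fields*, Invent. Math. 73 (1983).
* [W] M. Würthen, *Vector bundles with numerically flat reduction on rigid analytic varieties and $p$-adic local systems*, arXiv:1910.03727.
* [ZS] O. Zariski, P. Samuel, *Commutative Algebra II*, Van Nostrand, 1960.
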